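# Linear codes are universally optimal for only three target functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Appuswamy, Franceschetti, Karamchandani and Zeger proved that, for a scalar linear target function over a finite field, linear codes achieve the computing capacity of every single-receiver network, and that this capacity equals the cut-set bound. We determine exactly how far their theorem extends. Linear codes achieve capacity on every network if and only if the target is equivalent to the sum, the identity, or the list of differences of the sources. For every other linear target, some network separates nonlinear from linear codes, and on some network the best known cut bound is not tight. For linear targets with $s$ sources, the gain from nonlinear coding is at most $2\sqrt s$ and can exceed $s^{1/11}$.

## 1. Introduction

### Model

We use the model of [1]. Let $F=\mathbb F_q$ have characteristic $p$. A *network* $\mathcal N$ is a finite acyclic multigraph with sources $\sigma_1,\dots,\sigma_s$ and one receiver $\rho$, reachable from every node. Sources have no in-edges. This loses nothing, since a source can be moved to a new node joined to the old one by many parallel edges.

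In a $(k,n)$ *scheme*, source $i$ holds $x_i\in F^k$, and each edge carries an element of $F^n$ computed from the data at its tail. A *target* is a function $f$ on $F^s$ that depends on every argument. A scheme is a *code for $f$* if the receiver's input always determines the $k$ coordinatewise values of $f$. It is *linear* if all its encoders are $F$-linear. The capacities $C(\mathcal N,f)$ and $C_{\rm lin}(\mathcal N,f)$ are the suprema of $k/n$ over all codes and over linear codes.

A *linear target* is an $r\times s$ matrix $T$ of rank $r$ with nonzero columns $t_i$. We write $Tx=\sum_i t_i\otimes x_i$. For a set $I$ of sources, let $\operatorname{rk}I$ be the rank of its columns, and let $c(I)$ be the least number of edges separating $I$ from $\rho$. The *cut-set bound* is
$$\kappa(\mathcal N,T)=\min_{I\ne\emptyset}\frac{c(I)}{\operatorname{rk}I}.$$

For an edge set $Q$, let $I(Q)$ be the set of sources that it separates from $\rho$, and let $K(Q)$ be the set of sources that can reach an edge of $Q$. A partition $Q=\bigsqcup_a Q_a$ is *strong* if every $I(Q_a)$ is nonempty and $I(Q_a)\cap K(Q_b)=\emptyset$ for $a\ne b$. The *strong-partition bound* is the minimum, over all $Q$ and all strong partitions,
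$$\kappa^*(\mathcal N,T)=\min\frac{|Q|}{\operatorname{rk}I(Q)+\sum_a\operatorname{rk}I(Q_a)-\operatorname{rk}\bigcup_aI(Q_a)}.$$
It is the best known general upper bound. It is due to Guang, Yeung, Yang and Li [4], and the form above is [6, Theorem III.3]. Thus
$$C_{\rm lin}\le C\le\kappa^*\le\kappa. \tag{1}$$

### Previous results

- The paper [1] proves $C_{\rm lin}=C=\kappa$ when $r=1$. Routing gives the same conclusion when $r=s$ [2]. Also, [1] finds a nonlinear gain for every target that is neither injective nor *reducible* (factoring through a linear map of rank less than $s$), and for one reducible nonlinear target.
- Appuswamy and Franceschetti [3] treat $r=s-1$ when $\ker T$ has full support. They show that $\kappa\ge1$ then gives a linear code of rate one. When some $r$ columns of $T$ are dependent, they give a network with $\kappa\ge1$ and no scalar linear code of rate one. This was extended to nonlinear rate-one codes in [4].
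- Guang, Sun and Zhang [5] show that $C<\kappa^*$ can occur for a rank-two target with three sources. Zhou and Fu [6, Remark 1] list the tightness of $\kappa^*$ for $2\le r\le s-2$ as open.
- Xu and Ge [7] give a variational formula for $C_{\rm lin}$ on three-layer networks.
- With *several* receivers, linear codes are known to be insufficient [8], even by polynomial factors [9, 10] and even with two messages [11, 12].

I know of no earlier single-receiver network with a linear target and $C>C_{\rm lin}$.

### New results

Call $T$ *elementary* if $r=1$, or $r=s$, or $\ker T$ is spanned by one vector with no zero entry. Up to rescaling the sources and changing the output basis, these targets are
$$x_1+\dots+x_s,\qquad (x_1,\dots,x_s),\qquad (x_1-x_s,\dots,x_{s-1}-x_s).$$

**Theorem 1.** For a linear target $T$ over any finite field, the following are equivalent.

- (a) $T$ is elementary.
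- (b) $C_{\rm lin}(\mathcal N,T)=C(\mathcal N,T)$ for every network.
- (c) $C(\mathcal N,T)=\kappa(\mathcal N,T)$ for every network.
- (d) $C(\mathcal N,T)=\kappa^*(\mathcal N,T)$ for every network.

In particular, the question in [6] has a negative answer for *every* target with $2\le r\le s-2$, including the MDS matrices not covered by [3, 4].

**Theorem 2.** For an arbitrary target $f$, let $T_f$ be a linear target whose kernel is the subspace
$$K_f=\{d\in F^s: f(x+ad)=f(x)\text{ for all }x\in F^s,\ a\in F\}.$$
Then $C_{\rm lin}(\mathcal N,f)=C_{\rm lin}(\mathcal N,T_f)$ for every network. Moreover, linear codes achieve $C(\mathcal N,f)$ on every network if and only if the level sets of $f$ are the cosets of the kernel of an elementary matrix.

**Theorem 3.** Fix a finite field.

- (i) For every network and linear target, $C\le\kappa\le\min(r,2\sqrt s)\,C_{\rm lin}$.
- (ii) There are networks and linear targets with $r\to\infty$ and $C/C_{\rm lin}\ge r^{1/2-o(1)}$.
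- (iii) There are networks and linear targets with $s\to\infty$ and $C/C_{\rm lin}\ge s^{1/11}$.

In (ii) and (iii) the networks have three layers (sources, relays, receiver), and the target is a list of sums over disjoint groups of sources.

The exponents in Theorem 3 do not match, and their optimal values remain open.

## 2. Linear codes

We use the generic-coefficient method of Koetter and Médard [13]. Fix $k,n$. Call a set $I$ of sources *routable* if $n\,c(J)\ge k|J|$ for every nonempty $J\subseteq I$.

**Lemma 4.** Let $\mathcal I$ be a family of routable sets, each of size $d$. Over some finite extension $E$ of $F$, there is a linear $(k,n)$ scheme, followed by a linear map at $\rho$, whose overall map $G:(E^k)^s\to E^{dk}$ is bijective on $(E^k)^I$ for every $I\in\mathcal I$.

*Proof.* Replace every edge by $n$ copies. By max-flow min-cut, each $I\in\mathcal I$ has $dk$ edge-disjoint paths to $\rho$, with $k$ starting at each of its sources. Routing along them shows that the determinant of $G$ on $(E^k)^I$ is a nonzero polynomial in the coding coefficients. The product of these polynomials has a non-root over some finite extension. ∎

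An $E$-linear code for $T$ is an $F$-linear code for $T$ of the same rate.

**Proposition 5.** If $T$ is elementary, then $C_{\rm lin}=\kappa$ on every network.

*Proof.* Take $k/n=\kappa$. Any $r$ columns of $T$ are independent, so all $r$-sets are routable. Apply Lemma 4 to them.

If $r=s$, we are done. If $r=1$, source $i$ first applies $t_iG_i^{-1}$, where $G_i$ is its block of $G$.

In the remaining case we extend the argument of [3] to arbitrary rates. Let $u$ span $\ker T$. The space $\ker G$ has dimension $k$, and any element of it with one zero block is zero. Hence
$$\ker G=\{(P_1y,\dots,P_sy):y\in E^k\}$$
with every $P_i$ invertible. Let source $i$ first apply $u_i^{-1}P_i$. The kernel becomes $\{(u_1y,\dots,u_sy)\}$, so the output determines $Tx$. ∎

**Proof of Theorem 3(i).** Singletons are routable at rate $\kappa$. By the argument for $r=1$, any one linear combination of the sources can be computed linearly at rate $\kappa$. By time-sharing, $\sum_{i\in I}t_i\otimes x_i$ costs $\operatorname{rk}I/\kappa$ network uses per evaluation. Taking all sources gives $\kappa\le rC_{\rm lin}$.

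Now let $I$ maximize $|I|-\sqrt s\operatorname{rk}I$. Comparison with $\emptyset$ gives $\operatorname{rk}I\le\sqrt s$. For nonempty $J$ disjoint from $I$, comparison with $I\cup J$ gives $|J|\le\sqrt s\operatorname{rk}J$, and hence $c(J)/|J|\ge\kappa/\sqrt s$.

So the messages outside $I$ can all be routed at a cost of at most $\sqrt s/\kappa$. The contribution of $I$ costs at most as much again. ∎

## 3. Tools

The following matrices come from the Frankl–Wilson construction [14], as used by Alon [15] and by Lubetzky and Stav [9].

**Lemma 6.** For each $m$ there are symmetric $m\times m$ matrices $A$ over $\mathbb Z$ and $B$ over $\mathbb F_p$ with these properties.

1. All diagonal entries of $A$ equal one positive integer $D$, and $B_{ii}=1$.
2. For $i\ne j$, either $A_{ij}=0$ or $B_{ij}=0$.
3. Put $\alpha=\operatorname{rank}A$ and $\beta=\operatorname{rank}B$, and let $p^{\nu-1}$ be the largest power of $p$ dividing $D$. Then $\alpha\beta\nu=m^{o(1)}$ as $m\to\infty$.

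*Proof.* Let $P\ge p$ be the least power of $p$ with $P^{P^2-1}\ge m$. Then $P=O_p(\sqrt{\log m})$. Since $\binom{P^3}{P^2-1}\ge P^{P^2-1}$, we can choose distinct $(P^2-1)$-subsets $J_1,\dots,J_m$ of a $P^3$-set. With $d_{ij}=|J_i\cap J_j|$, set
$$A_{ij}=\prod_{u=1}^{P-1}(d_{ij}+1-uP),\qquad B_{ij}=\binom{d_{ij}}{P-1}\bmod p .$$
By Lucas' theorem, $B_{ij}=1$ if $P$ divides $d_{ij}+1$, and $B_{ij}=0$ otherwise. This gives properties 1 and 2, with $D=P^{P-1}(P-1)!$.

Both matrices are integer combinations of the matrices $\big(\binom{d_{ij}}t\big)_{ij}$ with $t<P$. Counting common $t$-subsets shows that such a matrix has rank at most $\binom{P^3}t$ over every field. Thus $\alpha,\beta\le P^{3P}=m^{o(1)}$. Also $\nu=O(P\log P)$. ∎

Write $i\sim j$ if $i\neq j$ and $A_{ij}\ne0$. The rows of $A$ generate a free abelian group of rank $\alpha$. So $A=A'A''$ for integer matrices with inner dimension $\alpha$.

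For a row vector $v=(v_1,\dots,v_m)$ over any abelian group, call the $\alpha$ entries of $vA'$ its *sketch*. The sketch determines $vA$, and
$$Dv_j=(vA)_j-\sum_{i\sim j}A_{ij}v_i. \tag{2}$$

The next lemma shows that this compression has no counterpart over $F$. It is a subspace version of the product inequality for the minranks of a graph and its complement used in [9]. It allows the subspaces to be dependent.

**Lemma 7.** Let $\Omega$ and $U_i\subseteq Y_i$ $(1\le i\le m)$ be subspaces of a finite-dimensional $F$-space $V$. Suppose $U_i\subseteq\Omega+\sum_{j\sim i}Y_j$ for all $i$. Put $Z_i=\sum_{j\ne i}Y_j$ and $\Delta=\sum_i\dim Y_i-\dim\sum_iY_i$. Then
$$\beta\dim\Omega\ \ge\ \sum_i\big(\dim U_i-\dim(U_i\cap Z_i)\big)\ \ge\ \sum_i\dim U_i-m\Delta .$$

*Proof.* Let $W\subseteq F^m$ be spanned by the rows $B_i$ of $B$, so $\dim W=\beta$. Let $\pi_j:V\to V/Z_j$ be the quotient map. Define
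$$\Psi:V\otimes W\to\bigoplus_jV/Z_j,\qquad \Psi(v\otimes w)=(w_j\pi_j(v))_j .$$
If $v\in Y_j$, the only possibly nonzero component of $\Psi(v\otimes B_i)$ is the $j$-th, which equals $B_{ij}\pi_j(v)$. It vanishes when $j\sim i$. Hence
$$\Psi(U_i\otimes B_i)\subseteq\Psi(\Omega\otimes W).$$
The left side is $\pi_i(U_i)$, placed in the $i$-th summand. These spaces are independent, which gives the first inequality.

The second follows from $\dim(Y_i\cap Z_i)=\dim Y_i+\dim Z_i-\dim\sum_jY_j\le\Delta$. ∎

**Lemma 8.** Given a linear $(k,n)$ code for $T$, put $V=F^r\otimes F^k$ and $V_i=t_i\otimes F^k$. Each edge $e$ can be assigned a subspace $[e]\subseteq V$ of dimension at most $n$, such that for every edge set $Q$:

- if $Q$ meets every path from $\sigma_i$ to $\rho$, then $V_i\subseteq\sum_{e\in Q}[e]$;
- if $Q$ meets every path to $\rho$ that starts with $e_0$, then $[e_0]\subseteq\sum_{e\in Q}[e]$.

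*Proof.* The receiver's input is linear in $x$ and determines $Tx$, so we may take the decoder to be linear. Adding a vector to the value on $e$ changes the decoded output by a linear function of that vector. Let $[e]$ be the image of this map $F^n\to V$.

If $e$ ends at a node $v\ne\rho$, then $[e]$ lies in the sum of the subspaces of the out-edges of $v$. Likewise, $V_i$ lies in the sum of the subspaces of the out-edges of $\sigma_i$. Iterate these inclusions, stopping at edges of $Q$. ∎

## 4. Polynomial separations

We prove Theorem 3(ii) and (iii). Fix $m\ge2$ and the matrices of Lemma 6.

A *design* is a finite set $\Phi$ with surjections $g_i:\Phi\to\Lambda_i$ for $1\le i\le m$, where the label sets $\Lambda_i$ are disjoint. It defines the following problem.

- The sources are the pairs $(\phi,i)$ with $\phi\in\Phi$ and $1\le i\le m$.
- For each $j$ and each $\ell\in\Lambda_j$, the receiver wants $\sum_{\phi:\,g_j(\phi)=\ell}x_{\phi,j}$.
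- For each $\phi$ there are $\alpha$ relays, each with an edge from every source $(\phi,i)$.
- For each $j$ and each $\ell\in\Lambda_j$ there is a relay $w_\ell$. It has an edge from every source $(\phi,i)$ with $g_j(\phi)=\ell$ and $i\sim j$.
- Every relay has one edge to $\rho$.

Thus $s=m|\Phi|$ and $r=\sum_j|\Lambda_j|$.

### A nonlinear code

Identify the additive group of $F$ with $(\mathbb Z/p)^e$. Each source lifts its symbol to an element $v_{\phi,i}\in(\mathbb Z/p^\nu)^e$, which occupies $\nu$ symbols of $F$, and sends it on all its out-edges.

The relays of $\phi$ send the sketch of $(v_{\phi,1},\dots,v_{\phi,m})$. For $\ell\in\Lambda_j$, the relay $w_\ell$ sends
$$\sum_{\phi:\,g_j(\phi)=\ell}\ \sum_{i\sim j}A_{ij}v_{\phi,i}.$$
By (2), the receiver obtains $D\sum_{\phi:\,g_j(\phi)=\ell}v_{\phi,j}$. Since $D$ is $p^{\nu-1}$ times a unit of $\mathbb Z/p^\nu$, this determines the sum modulo $p$. Hence
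$$C\ge1/\nu. \tag{3}$$

### The bound for linear codes

Here $V=\bigoplus_\ell V_\ell$, with one copy of $F^k$ for each label. Given subspaces $Y_\ell\subseteq V$, write $Z_i(\phi)=\sum_{j\ne i}Y_{g_j(\phi)}$. Call the design *good* if, for all $k$ and all choices of $Y_\ell$ of dimension at most $mk$, some $\phi$ satisfies
$$\sum_i\dim\big(V_{g_i(\phi)}\cap Z_i(\phi)\big)\le mk/2. \tag{4}$$

We claim that a good design has $C_{\rm lin}\le2\alpha\beta/m$. Consider a linear $(k,n)$ code. If $n>(m-1)k$, then $k/n<2/m$.

Otherwise put $Y_\ell=V_\ell+[w_\ell\to\rho]$, and choose $\phi$ satisfying (4). Let $\Omega$ be the sum of the subspaces of the out-edges of the $\alpha$ relays of $\phi$. Lemma 8, applied to the source $(\phi,i)$, gives
$$V_{g_i(\phi)}\subseteq\Omega+\sum_{j\sim i}Y_{g_j(\phi)}.$$
Lemma 7 now gives $\alpha\beta n\ge mk/2$, which proves the claim.

Together with (3), every good design therefore satisfies
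$$\frac{C}{C_{\rm lin}}\ge\frac m{2\alpha\beta\nu}=m^{1-o(1)}. \tag{5}$$

We give two good designs. For both, we prove (4) on average over a uniform $\phi$. We use the fact that independent subspaces $W_a$ and any subspace $Z$ satisfy $\sum_a\dim(W_a\cap Z)\le\dim(Z\cap\bigoplus_aW_a)$.

### A design with few labels

Take $\Phi=\{1,\dots,2m\}^m$ and $g_i(\phi)=(i,\phi_i)$. Put $V^i=\bigoplus_{\ell\in\Lambda_i}V_\ell$. The space $Z_i(\phi)$ does not depend on $\phi_i$. So the average of the left side of (4) is at most
$$\frac1{2m}\,\mathbb E\sum_i\dim\big(V^i\cap Z_i(\phi)\big)\le\frac1{2m}\,\mathbb E\dim\sum_jY_{g_j(\phi)}\le\frac{mk}2 .$$
Since $r=2m^2$, inequality (5) proves (ii).

### A design with few sources

We use overlapping coordinate sets, in the manner of Nisan and Wigderson [16]. Let $h=\lceil\log_{4/3}(2m^2)\rceil$. Choose words $c_1,\dots,c_m\in\{0,1\}^h$ whose Hamming distances $h_{ij}$ satisfy
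$$\sum_i\sum_{j\ne i}2^{-h_{ij}}\le\tfrac12 .$$
Such words exist, because for random words the expectation is less than $m^2(3/4)^h\le1/2$.

Let $\Phi$ be the set of $2\times h$ binary arrays. The word $c_i$ selects one entry in each column. Let $g_i(\phi)$ consist of $i$ and the $h$ selected bits.

Fix $i$ and the bits not selected by $c_i$. As the selected bits vary, $g_i(\phi)$ takes $2^h$ distinct values, while $g_j(\phi)$ takes only $2^{h-h_{ij}}$ values. All the resulting spaces $Z_i(\phi)$ therefore lie in one space of dimension at most $mk\sum_{j\ne i}2^{h-h_{ij}}$. It follows that
$$\mathbb E\dim\big(V_{g_i(\phi)}\cap Z_i(\phi)\big)\le mk\sum_{j\ne i}2^{-h_{ij}}.$$
Summing over $i$ gives (4).

Finally, $s=m4^h=O(m^{10.64})$, since $1+2\log_{4/3}4<10.64$. So (5) proves (iii) for all large $m$. ∎

## 5. Reduction to two targets of rank two

Entropies are in base $q$, and source messages are independent and uniform. The *defect* of a scheme is $H(Tx\mid\text{receiver's input})$.

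For a positive integer $m$, say that $\mathcal N$ *blocks rate $m$* if there is $\eta>0$ such that every $(mn,n)$ scheme, for every $n$, has defect at least $\eta n$. Say that it *linearly blocks rate $m$* if this holds for linear schemes.

**Lemma 9.** A network linearly blocks rate $m$ if and only if $C_{\rm lin}<m$.

*Proof.* Suppose it linearly blocks rate $m$. A linear code with $k\ge mn$ would give defect zero, so every linear code has $k<mn$. Padding each source with $mn-k$ ignored symbols gives defect at most $r(mn-k)$. Hence $k/n\le m-\eta/r$.

Conversely, take a linear $(mn,n)$ scheme with transfer map $G$. Its defect is $\varepsilon=\dim T(\ker G)$. The $r$ components of the vectors in $T(\ker G)$ span a space $R\subseteq F^{mn}$ of dimension at most $r\varepsilon$.

Restrict every source to the same complement $R'$ of $R$. If $x\in(R')^s\cap\ker G$, then $Tx\in(R')^r\cap R^r=0$. So the restricted scheme is a code for $T$, and $mn-r\varepsilon\le nC_{\rm lin}$. Thus $\varepsilon\ge n(m-C_{\rm lin})/r$. ∎

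The *core targets* are
$$T_*(x,y,z)=(x+y,\ z)$$
and, for $\lambda\in F\setminus\{0,1\}$,
$$T_\lambda(x_1,\dots,x_4)=(x_1+x_3+x_4,\ x_2+x_3+\lambda x_4).$$

**Lemma 10.** If $T$ is not elementary, there is a core target $T_0$ with the following property. For every network $\mathcal N_0$ for $T_0$ and every $m$, there is a network $\mathcal N$ for $T$ that inherits each of these statements from $\mathcal N_0$:

- $C\ge m$;
- $\kappa\ge m$;
- rate $m$ is blocked;
- rate $m$ is linearly blocked.

*Proof.* Rescaling columns and changing the output basis affect none of the statements. We first find disjoint sets $S_0,S_1$ of sources such that the columns of $S_1$ are independent, and the columns of $S_0$ modulo their span form a core target.

Suppose some $r$ columns are dependent. A minimal dependent subset has between $2$ and $r$ elements, so some column lies outside its span. Let $S_0$ consist of that column and two members of the subset. Let $S_1$ be the rest of the subset. This gives $T_*$.

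Otherwise any $r$ columns are independent. Since $T$ is not elementary, $2\le r\le s-2$. Take any $r-2$ columns as $S_1$ and four others as $S_0$. In the quotient these are four pairwise independent vectors in a plane, which can be normalized to $(1,0),(0,1),(1,1),(1,\lambda)$.

Let $S_2$ be the set of remaining sources, and put $d=|S_1|$. Build $\mathcal N$ from three edge-disjoint parts:

1. a copy of $\mathcal N_0$ on the sources $S_0$;
2. if $d>0$, a relay with $md$ edges from each source in $S_0\cup S_1$ and $md$ edges to $\rho$;
3. $m$ direct edges from each source in $S_2$ to $\rho$.

Let $y=\sum_{i\in S_0\cup S_1}t_i\otimes x_i$. In a suitable basis, $y=(T_0x_{S_0},y')$, where $y'\in F^{dk}$ is uniform and independent of $x_{S_0}$.

Parts 2 and 3 deliver $y'$ and $x_{S_2}$ at any rate up to $m$. So $C\ge m$ is inherited.

For a source set $I$, part 1 supplies at least $m\operatorname{rk}_{T_0}(I\cap S_0)$ edge-disjoint paths if $\kappa(\mathcal N_0,T_0)\ge m$. Part 2 supplies $md$ more if $I$ meets $S_0\cup S_1$. Part 3 supplies $m|I\cap S_2|$. The total is at least $m\operatorname{rk}I$, so $\kappa\ge m$ is inherited.

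Finally, take a scheme on $\mathcal N$ with $k=mn$, and let $O$ be the output of part 1. Part 2 delivers at most $dk$ symbols. So the defect is at least
$$H(Tx\mid O,x_{S_2})-dk=H(y\mid O)-dk=H(T_0x_{S_0}\mid O).$$
The last quantity is the defect of the induced scheme on $\mathcal N_0$. This proves both blocking statements. ∎

To describe the core networks we use *wires*. A wire is a single edge between two new nodes. "$a$ feeds $b$" means that an edge joins the source $a$, or the head of the wire $a$, to the tail of the wire $b$, or to $b=\rho$.

By Lemma 8, the subspace of a source or wire that does not feed $\rho$ lies in the sum of the subspaces of the wires it feeds.

## 6. Nonlinear gain for the core targets

**Proposition 11.** For each core target, there are a network and an integer $m$ with $C\ge m>C_{\rm lin}$.

The idea of packing many unicast sessions into a few long messages comes from [11, 12].

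*Proof.* By Lemma 6, fix $m>\alpha\beta$. To *link* wires $a_1,\dots,a_m$ to wires $b_1,\dots,b_m$, add $\alpha$ middle wires, each fed by all $a_i$ and feeding all $b_j$. Also let $a_i$ feed $b_j$ whenever $i\sim j$.

For large $n$, a link with $n+1$ symbols per edge can carry arbitrary elements of $F^n$ from each $a_i$ to the tail of $b_i$ simultaneously. Indeed, take $q^n>D$ and a prime $\ell$ with $q^n<\ell\le2q^n$. Embed $F^n$ in $\mathbb Z/\ell$ as a set, send the sketch on the middle wires, and decode by (2).

Both networks below have wires $\xi_i,a_i,b_i,u_i$ for $1\le i\le m$. In both, the $a_i$ are linked to the $b_i$, each $a_i$ feeds $u_i$, and exactly the $b_i$ and $u_i$ feed $\rho$.

For a linear $(k,n)$ code, put $\delta=mn-k$. Each source will have $m$ out-edges, so $\delta\ge0$. Let $\Omega$ be the sum of the subspaces of the middle wires. Then
$$\dim\Omega\le\alpha n,\qquad \Omega\subseteq\sum_j[b_j],\qquad [a_i]\subseteq[u_i]+\Omega+\sum_{j\sim i}[b_j]. \tag{6}$$

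**The target $T_*$.** For each $i$, let $x$ feed $\xi_i$, let $y$ feed $u_i$, let $z$ feed $a_i$, and let $\xi_i$ feed $a_i$ and $b_i$.

Split each message into $m$ blocks of length $n$, and send
$$\xi_i=x^{(i)},\quad a_i=x^{(i)}+z^{(i)},\quad b_i=z^{(i)},\quad u_i=x^{(i)}+y^{(i)}+z^{(i)}.$$
The link makes $b_i=a_i-\xi_i$ computable. This is an $(mn,n+1)$ code, so $C\ge m$.

Now take a linear code. We have $V=V_x\oplus V_z$ and $V_y=V_x$. Both $\sum_i[u_i]$ and $\sum_i[\xi_i]$ contain $V_x$ and have dimension at most $k+\delta$. Their sum $R$ therefore has dimension at most $k+2\delta$.

In $V/R$, let $U_i$ be the image of $[a_i]$, and let $Y_i$ be the image of $[a_i]+[b_i]$. Since $[\xi_i]\subseteq([a_i]+[b_i])\cap R$,
$$\sum_i\dim Y_i\le2mn-\sum_i\dim[\xi_i]\le k+2\delta.$$
Since $V_z\subseteq\sum_i[a_i]$, the $U_i$ span $V/R$, whose dimension is at least $k-2\delta$. Thus $\Delta\le4\delta$. By (6), Lemma 7 applies in $V/R$ and gives
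$$\alpha\beta n\ge k-2\delta-4m\delta=mn-(4m+3)\delta .$$
Hence $C_{\rm lin}\le m-1/(4m+3)$.

**The target $T_\lambda$.** For each $i$, let $x_1,x_2,x_3,x_4$ feed $b_i,u_i,\xi_i,a_i$ respectively, and let $\xi_i$ feed $b_i$ and $u_i$.

Send the $i$-th blocks of $x_3$ and $x_4$ on $\xi_i$ and $a_i$. Using the link, send the $i$-th blocks of the two target components on $b_i$ and $u_i$. Again $C\ge m$.

For a linear code, let $\pi_1,\pi_2:V=F^k\oplus F^k\to F^k$ be the projections. Put
$$R=\pi_2\sum_i[b_i]+\pi_1\sum_i[u_i]+(\pi_2-\pi_1)\sum_i[\xi_i]+(\pi_2-\lambda\pi_1)\sum_i[a_i].$$
The four maps have kernels $V_1,V_2,V_3,V_4$. Each is applied to a space that contains its kernel and has dimension at most $k+\delta$. So $\dim R\le4\delta$.

Let $\bar\pi_1,\bar\pi_2$ be the induced maps to $F^k/R$. Then $\bar\pi_2$ kills $\Omega$ and every $[b_i]$, while $\bar\pi_1$ kills every $[u_i]$. Define
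$$P_i=\bar\pi_1[b_i],\qquad P_i'=\bar\pi_2[u_i],\qquad Y_i=P_i+P'_i,$$
$$W_i=\bar\pi_1[\xi_i]=\bar\pi_2[\xi_i],\qquad U_i=\bar\pi_1[a_i]=\bar\pi_2[a_i].$$
Apply both maps to $[\xi_i]\subseteq[b_i]+[u_i]$ and to the last inclusion in (6). This gives
$$W_i\subseteq P_i\cap P_i',\qquad U_i\subseteq P_i',\qquad U_i\subseteq\bar\pi_1\Omega+\sum_{j\sim i}P_j .$$
In particular, $\dim Y_i\le2n-\dim W_i$. The $W_i$ span $F^k/R$, and so do the $U_i$. Therefore $\Delta\le2mn-2(k-4\delta)=10\delta$. Lemma 7 gives
$$\alpha\beta n\ge k-4\delta-10m\delta=mn-(10m+5)\delta.$$
Hence $C_{\rm lin}\le m-1/(10m+5)$. ∎

## 7. Failure of the cut-set bound for the core targets

**Proposition 12.** For each core target, there are an integer $m$ and a network with $\kappa\ge m$ that blocks rate $m$.

*Proof.* Consider an arbitrary scheme with $k=mn$ and defect $\varepsilon$. In both networks below, exactly $2m$ wires feed $\rho$. Let $O$ be the tuple of their values. Then $H(O)\le2k=H(Tx)$ and $H(Tx\mid O)\le\varepsilon$. Consequently
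$$H(O\mid Tx)\le\varepsilon,\qquad H(O)\ge2k-\varepsilon. \tag{7}$$

**The target $T_*$.** We use the diamond network of [3, 4], with $m=1$. The sources $x,z$ feed a wire $u$, the sources $y,z$ feed a wire $u'$, and both wires feed $\rho$. Here $\kappa=1$.

Since $x+y$ is independent of $(x,z)$, inequality (7) gives $H(u\mid z)\le\varepsilon$. Similarly $H(u'\mid z)\le\varepsilon$. Hence $n=H(x+y\mid z)\le3\varepsilon$.

**The target $T_\lambda$.** Take $m=q$. Use the network for $T_\lambda$ from Section 6, but replace the link by letting $a_{i+1}$ feed $b_i$, with indices modulo $q$.

Each source has $m$ edge-disjoint paths to $\rho$. Each pair of sources has $2m$, with one source using the $b_i$ and the other the $u_i$. So $\kappa\ge m$.

Write $Tx=(y_1,y_2)$. By (7), $H(b_i)\ge n-\varepsilon$. Also $y_2$ is independent of $(x_1,x_3,x_4)$, which determines $(b_i,y_1)$. So (7) gives $H(b_i\mid y_1)\le\varepsilon$, and therefore $H(y_1\mid b_i)\le k-n+2\varepsilon$.

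The value $b_i$ is a function of $x_1$, $\xi_i(x_3)$ and $a_{i+1}(x_4)$. This yields the first inequality below, and the same argument for $u_i$ yields the second:
$$\begin{aligned}H(x_3+x_4\mid\xi_i,a_{i+1})&\le k-n+2\varepsilon,\\ H(x_3+\lambda x_4\mid\xi_i,a_i)&\le k-n+2\varepsilon.\end{aligned} \tag{8}$$

For maps $g,g':F^k\to F^n$ and independent uniform $X,X'\in F^k$, define
$$d(g,g')=H\big(X-X'\mid g(X),g'(X')\big)-(k-n).$$
This is symmetric. Writing $g\circ c$ for $x\mapsto g(cx)$, we have $d(g\circ c,g'\circ c)=d(g,g')$ for every nonzero $c\in F$.

The function $d$ also satisfies the triangle inequality. Indeed, any independent $X,X',X''$ satisfy Ruzsa's inequality [17],
$$H(X-X'')+H(X')\le H(X-X')+H(X'-X'').$$
Apply it conditionally on $g(X),g'(X'),g''(X'')$, and use $H(X'\mid g'(X'))\ge k-n$.

In this notation, (8) says
$$d\big(\xi_i,\ a_{i+1}\circ(-1)\big)\le2\varepsilon,\qquad d\big(\xi_{i+1}\circ\lambda,\ a_{i+1}\circ(-1)\big)\le2\varepsilon .$$
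Thus $d(\xi_1,\xi_1)\le4\varepsilon$ and $d(\xi_i\circ\lambda^{i-1},\xi_{i+1}\circ\lambda^i)\le4\varepsilon$. Chaining over $1\le i<q$ and using $\lambda^{q-1}=1$, we obtain
$$d(\xi_1,\xi_q)\le4(q-1)\varepsilon .$$

Put $W=(X-X',\xi_1(X'))$, with $X,X'$ independent and uniform. For any $g$,
$$I(g(X);W)=k-H\big(X-X'\mid g(X),\xi_1(X')\big)=n-d(g,\xi_1).$$
Hence $H(g(X)\mid W)\le d(g,\xi_1)$. Also $I(X;W)=k-H(X'\mid\xi_1(X'))\le n$. Therefore
$$H\big(\xi_1(X),\xi_q(X)\big)\le n+d(\xi_1,\xi_1)+d(\xi_q,\xi_1)\le n+4q\varepsilon .$$

On the other hand, $x_1,x_2,x_4$ and $\xi_1,\dots,\xi_q$ determine the receiver's input, while $x_1,x_4,y_1$ determine $x_3$. So $H(x_3\mid\xi_1,\dots,\xi_q)\le\varepsilon$. This gives $H(\xi_1,\dots,\xi_q)\ge qn-\varepsilon$, and hence $H(\xi_1,\xi_q)\ge2n-\varepsilon$.

The two bounds give $\varepsilon\ge n/(4q+1)$. ∎

## 8. Proofs of the classification theorems

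**Proof of Theorem 1.** By Proposition 5 and (1), statement (a) implies the other three.

Suppose $T$ is not elementary. Proposition 11 and Lemmas 9 and 10 give a network with $C\ge m>C_{\rm lin}$. So (b) fails.

It remains to find a network with $C<\kappa^*$, which refutes both (c) and (d). Proposition 12 and Lemma 10 give an integer $m$ and a network $\mathcal N$ with $\kappa\ge m$ that blocks rate $m$, with some constant $\eta$. Fix an integer $M>\max(1,s^2/\eta)$, and form $\mathcal N'$ as follows.

- Replace each edge of $\mathcal N$ by $M$ parallel edges.
- Turn each source $\sigma_i$ into a relay.
- Add a new source $\sigma_i'$, with $2sMm$ edges to $\sigma_i$ and one *thin* edge to each $\sigma_j$, $j\ne i$.

*First, $\kappa^*(\mathcal N',T)\ge Mm$.* Every denominator in the definition of $\kappa^*$ is at most $2s$. So we need only consider sets $Q$ with $|Q|<2sMm$.

Any subset of such a $Q$ that separates $\sigma'_i$ from $\rho$ also separates $\sigma_i$ from $\rho$. It therefore contains an edge reachable from $\sigma_i$, and hence from every source. So every strong partition of $Q$ has just one part. For that partition,
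$$|Q|\ge M\,c_{\mathcal N}(I(Q))\ge Mm\operatorname{rk}I(Q).$$

*Second, $C(\mathcal N',T)<Mm$.* We remove the thin edges by a covering argument, in the spirit of [18]. Suppose the capacity is at least $Mm$. Then there are $((Mm-1)n,n)$ codes for arbitrarily large $n$. Put $k=Mmn$, and regard the message space as a subspace of $F^k$.

For each source, fix the most frequent tuple of values on its thin edges. This tuple occurs on a set $\Gamma_i\subseteq F^k$ of density at least $q^{-sn}$. Hard-wiring these values gives a $(k,Mn)$ scheme on $\mathcal N$ that computes $T$ on $\Gamma_1\times\dots\times\Gamma_s$.

By the union bound for random translates, $F^k$ is covered by $\lceil q^{sn}k\ln q\rceil+1$ translates of $\Gamma_i$. Let source $i$ choose one of the corresponding shifts $\tau_i(x_i)$ with $x_i-\tau_i\in\Gamma_i$, and run the scheme on $x_i-\tau_i$.

The receiver learns $Tx-T\tau$. So the defect is at most $H(\tau)\le s^2n+O(\log n)$. But it must be at least $\eta Mn$, a contradiction for large $n$. ∎

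**Proof of Theorem 2.** Since $f$ depends on every argument, $K_f$ contains no standard basis vector. So $T_f$ has no zero column.

A linear scheme with transfer map $G$ computes $f$ exactly when $f(x+d)=f(x)$, coordinatewise, for all $x$ and all $d\in\ker G$. The kernel is closed under scalar multiplication. So this holds exactly when each of the $k$ coordinate $s$-tuples of each $d\in\ker G$ lies in $K_f$. That is also the condition for computing $T_f$, which proves the first assertion.

Write $f=g\circ T_f$, and let $r$ be the rank of $T_f$. If $g$ is injective, then $f$ and $T_f$ have the same codes, and Theorem 1 applies.

If $g$ is not injective, then $2\le|f(F^s)|<q^r$. As in [1], consider a network with a single relay. Give it two edges from each source and one edge to $\rho$. By the first assertion and (1), $C_{\rm lin}\le1/r$. Evaluating $f$ at the relay and encoding blocks of its values gives
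$$C\ge\min\Big(2,\ \frac1{\log_q|f(F^s)|}\Big)>\frac1r .$$

Thus linear codes are optimal on every network exactly when $g$ is injective and $T_f$ is elementary. This is the stated condition on the level sets of $f$. ∎
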